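\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\d}{\operatorname{d}}

\title{Weak KAM for Liouville integrable Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Tonelli Hamiltonians with a full set of commuting real analytic first integrals, in any dimension and with no assumption on the singularities. On any closed manifold, Mather's $\alpha$ and $\beta$ functions are piecewise analytic, and $\beta$ is differentiable outside locally finitely many rational hyperplanes. If the first Betti number is at least the dimension, the manifold is diffeomorphic to a torus. In that case the minimal closed orbits fill an invariant Lagrangian graph for every rational direction outside such hyperplanes. This is a version of Poincar\'e's non-integrability theorem without a small parameter. We deduce that every frequency outside a tame set of codimension at least one is carried by an analytic graph with analytic action-angle coordinates. As a corollary, integrable systems on the torus with differentiable $\beta$ function are $C^0$-integrable.
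\end{abstract}

\section*{Introduction}

The Arnol'd-Liouville theorem (\cite{Ar}) describes an integrable system near a regular level of its first integrals. It does not say which frequencies occur, nor how the invariant tori sit in the cotangent bundle. Aubry-Mather theory (\cite{Ma}) and weak KAM theory (\cite{Fa}) attach minimizing objects to every frequency, but these objects may be very irregular. Our aim is to understand how the two pictures fit together.

Bernard proved that Aubry and Mather sets are symplectic invariants (\cite{Be1}). Zavidovique then showed that commuting Tonelli Hamiltonians on a closed manifold share their weak KAM solutions, their Aubry sets and the flats of their $\alpha$ functions (\cite{Za}). Sorrentino (\cite{So}) and Butler and Sorrentino (\cite{BS}) obtained smooth invariant graphs from $n$ first integrals which are independent along the minimizing sets. Such independence is hard to know beforehand, and it fails for instance on a hyperbolic minimal orbit.

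Without it, the picture is understood for geodesic flows on $\T^2$. There Bialy proved that a first integral analytic in the momenta leaves only finitely many separatrix chains, whose complement is foliated by invariant graphs (\cite{Bi}, see also \cite{GK}). That setting is special because minimal geodesics on a surface are ordered. In higher dimension, analytic integrability is known to restrict the topology of the manifold (Taimanov \cite{Ta}, after Kozlov's work on surfaces, see \cite{Ko}). It was recently shown to force zero topological entropy (\cite{CJ}, \cite{LLZ}). Finally, Poincar\'e's classical theorem says that too many broken resonances prevent integrability. It concerns small perturbations of an integrable system, and integrals which depend analytically on the small parameter (see \cite{Ko}).

Let us describe our setting. Throughout, $M$ is a closed connected real analytic manifold of dimension $n\geqslant 1$, and $H:T^*M\to\R$ is a real analytic Tonelli Hamiltonian. We write $L$ for its Lagrangian, $X$ for its vector field and $\f_t$ for its flow. The projection to $M$ is $\pi$, the Liouville form is $\lambda$, and $\Omega=-\d\lambda$.

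\begin{df}\rm
We say that $H$ is \emph{integrable} if there is an analytic map $F=(f_1,\dots,f_n):T^*M\to\R^n$ with $f_1=H$, whose components Poisson commute, and such that $\d F$ has rank $n$ at one point at least.
\end{df}

For $\om\in H_1(M,\R)$, the number $\beta(\om)$ is the least mean action of an invariant probability measure with rotation vector $\om$. The function $\alpha$ on $H^1(M,\R)$ is the convex conjugate of $\beta$. A vector is \emph{resonant} if it lies in a rational hyperplane. We denote by $B_r$ the open ball of radius $r$, in homology or cohomology, for a fixed norm.

\begin{Th}\label{tame}
Let $H$ be integrable and let $r>0$.
\begin{enumerate}
\item The restrictions of $\alpha$ and $\beta$ to $B_r$ are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. In particular $B_r$ is a finite union of analytic submanifolds on each of which the function is analytic.
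\item The points of $B_r$ at which $\beta$ is not differentiable lie in finitely many rational hyperplanes.
\item Every ergodic minimizing measure is carried by an analytic invariant torus on which the flow is linear.
\end{enumerate}
\end{Th}

The second point extends to integrable systems Mather's theorem on differentiability at irrational rotation numbers of twist maps (\cite{Ma2}). For general metrics of finite smoothness, that property is known to fail in high dimension (\cite{BIK}).

Let $T>0$ and let $h\in H_1(M,\R)$ be an integral class. A \emph{minimal $(T,h)$-loop} is a closed curve of period $T$ and class $h$ with the least possible action. Such loops exist by Tonelli's theorem, and we view them as closed orbits in $T^*M$.

\begin{Th}\label{poin}
Let $H$ be integrable and assume $b_1(M)\geqslant n$. Then $M$ is diffeomorphic to $\T^n$. Moreover, for every $r>0$ there is a finite union $\W_r$ of rational hyperplanes with the following property. If $h/T\in B_r\setminus\W_r$, then the minimal $(T,h)$-loops fill an analytic invariant Lagrangian graph.
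\end{Th}

Under the same assumption on $b_1$, Taimanov proved for geodesic flows that $M$ has the rational cohomology ring of a torus (\cite{Ta}). The second assertion is Poincar\'e's theorem without a small parameter. Call $h/T$ \emph{broken} if the minimal $(T,h)$-loops miss some point of the torus. If the broken vectors of some ball are not covered by finitely many hyperplanes, then $H$ is not integrable.

Now let $M=\T^n$. We say that $\om$ is \emph{regular} if there is an analytic function $u(x,c)$, defined for $x\in\T^n$ and $c$ near some $c_0$, such that
$$H(x,c+\partial_xu)=\alpha(c),\qquad \det(\mathrm{Id}+\partial_x\partial_cu)\neq0,\qquad \nabla\alpha(c_0)=\om .$$
Then $(x+\partial_cu,c)$ are analytic action-angle coordinates near an invariant graph of frequency $\om$.

\begin{Th}\label{torus}
Let $H$ be integrable on $T^*\T^n$ and let $r>0$.
\begin{enumerate}
\item For every $\om\in\R^n$ there is $c\in\partial\beta(\om)$ such that $H(x,c+\d_xu)=\alpha(c)$ has a $C^{1,1}$ solution.
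\item All vectors of $B_r$ are regular, outside a finite union of analytic submanifolds of dimension less than $n$.
\item After adding finitely many rational hyperplanes to $\W_r$, every $\om\in B_r\setminus\W_r$ is regular, unless it is interior to a segment on which $\beta$ is affine. If $n\leqslant3$, this exception can be removed.
\end{enumerate}
\end{Th}

So an integrable system on the torus resembles a product of pendulums, for which $\W_r$ is the union of the coordinate hyperplanes. We do not know whether the exception in the third point really occurs when $n\geqslant4$. By the second point, it concerns at most a set of dimension $n-1$.

Massart and Sorrentino asked whether differentiability of $\beta$ forces $T^*\T^n$ to be continuously foliated by invariant Lagrangian graphs, and proved it for $n=2$ (\cite{MS}). This property is called $C^0$-integrability (see \cite{AABZ}). For integrable Hamiltonians we answer their question in every dimension.

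\begin{co}\label{hopf}
If $H$ is integrable on $T^*\T^n$ and $\beta$ is differentiable, then $H$ is $C^0$-integrable. In particular, an integrable Riemannian metric on $\T^n$ whose stable norm is differentiable away from $0$ is flat.
\end{co}

The proofs compare two properties of the action variables, which in general blow up at the singular levels. First, the action variable in the class of a closed orbit stays analytic near that orbit, however degenerate the singularity is. Here we follow Ito and Zung (\cite{It}, \cite{Zu}), who treated equilibria. Second, by o-minimality, the space of action variables which stay regular at a point takes only finitely many values. So a minimal loop in a general class forces all of them to be regular. The decomposition into finitely many families of tori comes from \cite{Ta}.

\section{Tame families of Liouville tori}

From now on $H$ is integrable. We embed $T^*M$ properly and analytically in a Euclidean space. \emph{Subanalytic} means globally subanalytic, that is, definable in $\R_{\mathrm{an}}$, and \emph{definable} refers to $\R_{\mathrm{an},\exp}$. We use the following known facts.
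\begin{itemize}
\item[(T1)] Both structures are o-minimal. In each of them there are finite decompositions into analytic cells, triangulations, and Hardt trivializations (\cite{DM1}, \cite{DM2}).
\item[(T2)] The points at which a subanalytic set is not an analytic submanifold of maximal dimension form a subanalytic set of smaller dimension. So do the points at which a subanalytic map on a manifold is not analytic (\cite{Tm}, \cite{BM}).
\item[(T3)] If $g(y,s)$ is subanalytic and integrable in $s$ for each $y$, then $y\mapsto\int g(y,s)\d s$ is definable (\cite{CLR}, \cite{CM}).
\item[(T4)] A Hausdorff limit of members of a bounded subanalytic family of compact sets is subanalytic (\cite{LS}).
\end{itemize}

\begin{lm}\label{baire}
A definable set of resonant vectors is contained in finitely many rational hyperplanes.
\end{lm}
\begin{proof}
Decompose the set into analytic cells. By Baire's theorem, a rational hyperplane contains a nonempty open part of any given cell. It then contains the whole cell.
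\end{proof}

Fix an energy $E$. The map $F$ is proper, and it is a submersion on a dense open set. Decompose $F(\{H<E\})$ into subanalytic cells over which $F$ is trivial, compatibly with the critical values. Let $U_1,\dots,U_N$ be the connected components of the preimages of the open cells. Their union is dense in $\{H<E\}$, and each $U_j$ is the product of a cell by a Liouville torus.

Set $\Lambda_j=H_1(U_j,\Z)\simeq\Z^n$ and $\Lambda_j^\R=\Lambda_j\otimes\R$. Let $\iota_j:\Lambda^\R_j\to H_1(M,\R)$ be the map induced by $\pi$. For $a\in\Lambda_j$ and $z\in U_j$, let $I_a(z)$ be the integral of $\lambda$ over a cycle of class $a$ in the torus through $z$. We extend $I_a$ linearly to $a\in\Lambda_j^\R$. We denote its Hamiltonian vector field by $Y_a$, and the time one map of $Y_a$ by $\psi_a$.

By the Arnol'd-Liouville theorem, $\psi$ is a free action of $\Lambda^\R_j/\Lambda_j$ on $U_j$ whose orbits are the Liouville tori. Moreover $X(z)=Y_{\nu(z)}(z)$, where $\nu:U_j\to\Lambda_j^\R$ is constant on each torus. The trivialization provides a bounded subanalytic family of cycles, and their lengths are uniformly bounded. So $I_a$ is bounded, and it is definable by (T3). Hence $Y_a$ and $\nu$ are definable as well.

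\begin{df}\rm
Let $W\subset U_j$ be a definable open set and let $z\in\overline W$. We denote by $A(z,W)$ the real span of those $a\in\Lambda_j$ for which $Y_a$ is Lipschitz on $W\cap V$, for some neighborhood $V$ of $z$. Distances are those of the ambient space.
\end{df}

\begin{lm}\label{finite}
The map $z\mapsto A(z,W)$ takes finitely many values on $\overline W$, each on a definable set.
\end{lm}
\begin{proof}
Let $A'(z)$ be the space of all $a\in\Lambda_j^\R$ with this Lipschitz property. It depends definably on $z$, and $A'(z)\subset A'(z')$ when $z'$ is close to $z$. Thus $A'$ is locally constant on each set $\{\dim A'=k\}$. These sets are definable, so they have finitely many components. Finally, $A(z,W)$ is the span of $A'(z)\cap\Lambda_j$.
\end{proof}

\section{Action variables near closed orbits}

The \emph{leading form} of an analytic function at a point is the homogeneous term of lowest degree of its Taylor series. It is a polynomial on the complexified tangent space. We need the following classical result (\cite{Zi}, see also \cite{BCRS}).

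\begin{lm}[Ziglin]\label{zig}
Let $f_1,\dots,f_n$ be holomorphic germs at a point, with generically independent differentials. There are complex polynomials $P_1,\dots,P_n$ such that the leading forms $g_i^0$ of the functions $g_i=P_i(f_1,\dots,f_n)$ have generically independent differentials.
\end{lm}

In our situation the $g_i$ commute, and therefore so do the $g_i^0$, for the constant symplectic form on the tangent space. We also use Bernstein's inequality in the following form. If polynomials $Q_k$ of degree at most $k$ satisfy $|Q_k|\leqslant C^k$ on some complex ball, then $|Q_k|\leqslant C'^k$ on the unit ball, with $C'$ independent of $k$.

The next proposition is a counterpart for maps of Zung's theorem (\cite{Zu}). As in his proof, we show that a formal object converges by looking at the regular levels.

\begin{pr}\label{log}
Let $\Pi$ be a germ of real analytic symplectomorphism fixing $z\in T^*M$, with $F\circ\Pi=F$. Then there are an integer $m\geqslant1$ and a germ of real analytic vector field $Z$ such that
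$$Z(z)=0,\qquad\Pi^m=\exp Z,\qquad \d F(Z)=0,\qquad [Z,X_{f_i}]=0\ \text{ for all }i.$$
\end{pr}
\begin{proof}
We work in Darboux coordinates centered at $z$, and we first construct $Z$ as a formal series. Let $G_k$ be the Zariski closure of the group generated by $j^k\Pi$, in the real algebraic group of invertible $k$-jets fixing $0$. It is commutative. The projection $G_{k+1}\to G_k$ is onto at the level of Lie algebras. Its kernel is an algebraic subgroup of a vector group, hence a vector group.

Since $G_1$ has finitely many components, there are $m\geqslant 1$ and $Z^{(1)}\in\operatorname{Lie}G_1$ with $j^1\Pi^m=\exp Z^{(1)}$. Suppose that $j^k\Pi^m=\exp Z^{(k)}$, and lift $Z^{(k)}$ to $Z'\in\operatorname{Lie}G_{k+1}$. Then $j^{k+1}\Pi^m\circ\exp(-Z')$ lies in the kernel, so it equals $\exp Z''$ for some $Z''$ in the Lie algebra of the kernel. Set $Z^{(k+1)}=Z'+Z''$.

We obtain a real formal vector field $Z=\sum_{k\geqslant1}Z_k$, with $Z_k$ homogeneous of degree $k$, such that $\exp Z=\Pi^m$. Preserving the jets of $F$ and $\Omega$ is an algebraic condition. So $Z$ preserves $F$ and $\Omega$, and hence commutes with the $X_{f_i}$.

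We now prove convergence. Take $g_i$ from lemma \ref{zig}, of order $d_i$ at $0$, and set
$$g_i^\e(w)=\e^{-d_i}g_i(\e w),\qquad\Pi^\e(w)=\e^{-1}\Pi^m(\e w),\qquad Z^\e=\sum_k\e^{k-1}Z_k.$$
The first two are holomorphic in $(\e,w)$ for $w$ bounded and $\e$ small. Let $X_i^\e$ be the Hamiltonian vector field of $g_i^\e$, and let $\mathcal U\subset\C^{2n}$ be the set where $\d g^0$ has rank $n$. On $\mathcal U$ the $X^\e_i$ form a basis of $\ker\d g^\e$, as power series in $\e$. Therefore
$$Z^\e=\sum_i\hat\tau_i(\e,w)X_i^\e,$$
where the $\hat\tau_i$ are formal series in $\e$ with coefficients holomorphic on $\mathcal U$. The commutation relations give $X^\e_l\hat\tau_i=0$, and so $Z^\e\hat\tau_i=0$.

Fix $w_0\in\mathcal U$. The linear maps $\exp(tZ_1)$ preserve $g^0$, so the path $\exp(tZ_1)w_0$, $0\leqslant t\leqslant1$, stays in $\mathcal U$. It is an orbit of $\sum_i\tau_i^0X_i^0$, where $\tau^0=\hat\tau(0,w_0)$. Hence the time one map $\Psi(\e,\tau,w)$ of $\sum_i\tau_iX_i^\e$ is holomorphic near $(0,\tau^0,w_0)$. Since $\hat\tau$ is constant along the formal flow of $Z^\e$, we have the formal identity
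\begin{equation}\label{ift}
\Psi\big(\e,\hat\tau(\e,w),w\big)=\Pi^\e(w).
\end{equation}
For every $\tau$, the points $\Psi(\e,\tau,w)$ and $\Pi^\e(w)$ lie on the same level of $g^\e$, and $\tau\mapsto\Psi(\e,\tau,w)$ is a local biholomorphism onto that level. By the implicit function theorem, (\ref{ift}) has a holomorphic solution near $(0,w_0)$ with value $\tau^0$ at that point. It is also the only such formal solution.

Thus $\hat\tau$ converges near $(0,w_0)$, and $|Z_k|\leqslant C^k$ on a ball around $w_0$. By Bernstein's inequality, $Z$ converges near $0$.
\end{proof}

\begin{co}\label{closed}
Let $\gamma$ be a closed orbit of period $T>0$, possibly constant, and let $z\in\gamma\cap\overline{U_j}$. There are $m\geqslant1$, an analytic vector field $Y$ on a neighborhood $V$ of $z$, and a locally constant map $\kappa:U_j\cap V\to\Lambda_j$ such that
$$Y=Y_\kappa\ \text{ on }U_j\cap V,\qquad Y(z)=mTX(z),\qquad\iota_j(\kappa)=m[\gamma].$$
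Moreover $I_{\kappa(z')}(z')\to m\int_\gamma\lambda$ as $z'\to z$.
\end{co}
\begin{proof}
Apply proposition \ref{log} to $\Pi=\f_T$ and set $Y=mTX-Z$. On $U_j$ near $z$, the field $Z$ is tangent to the tori and commutes with the $X_{f_i}$. So $Z(z')=Y_{b(z')}(z')$, where $b$ is continuous and locally constant along the tori. For $z'$ close to $z$ this gives
$$\psi_{b(z')}(z')=\exp Z(z')=\f_{mT}(z').$$
Hence $\kappa=mT\nu-b$ takes its values in $\Lambda_j$. It is therefore locally constant, and $Y=Y_\kappa$.

Starting from $z'$, follow $X$ for time $mT$ and then $-Z$ for time one. This is a loop of class $\kappa(z')$ in the torus through $z'$. As $z'\to z$, its first part converges to the $m$-th iterate of $\gamma$ and the length of its second part tends to $0$. The remaining assertions follow.
\end{proof}

\section{Mather's $\alpha$ and $\beta$ functions}

We write $\mathbb A(\gamma)$ for the Lagrangian action of a curve. For an orbit segment of duration $t$, it equals $\int_\gamma\lambda-tH$.

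\begin{proof}[Proof of the first point of theorem \ref{tame}]
It is classical that
\begin{equation}\label{mane}
\alpha(c)=\sup_\gamma\frac{c\cdot[\gamma]-\mathbb A(\gamma)}{T},
\end{equation}
the supremum being over closed curves $\gamma$ of any period $T$ (see \cite{Fa}). For fixed $T$ it is attained by a closed orbit. Comparing with a constant curve shows that this orbit has bounded speed at some time, uniformly in $T$ and $c\in B_r$. So if $E$ is large, it is enough to consider closed orbits of energy less than $E$.

Triangulate $\{H\leqslant E\}$ compatibly with $\{H<E\}$ and with the $U_j$. Consider the finitely many pairs $(\sigma,W)$, where $\sigma\subset\{H<E\}$ is an open simplex and $W$ is a connected component of the intersection of some $U_j$ with the open star of $\sigma$. The star is a cone over each of the points $z\in\sigma$. So $z$ has arbitrarily small neighborhoods $V$ with $W\cap V$ connected and nonempty.

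Let $\D$ be the set of all pairs $\big(\iota_j(a),\ell-H(z)\big)$ obtained as follows: $z\in\sigma$, $a\in A(z,W)$, and there is a sequence $z_k\in W$ with
$$z_k\to z,\qquad Y_a(z_k)\to X(z),\qquad I_a(z_k)\to\ell.$$
By lemma \ref{finite}, $\D$ is definable.

Let $\gamma$ be a closed orbit of period $T$ and energy less than $E$. Choose $z\in\gamma$, the simplex $\sigma$ containing $z$, and a pair $(\sigma,W)$. The map $\kappa$ of corollary \ref{closed} is constant on $W$ near $z$. Taking $a=\kappa/(mT)$ shows that $([\gamma]/T,\mathbb A(\gamma)/T)\in\D$.

Conversely, let us show that $\beta(\iota_j(a))\leqslant\ell-H(z)$ for every point of $\D$. Set $e_k=a-\nu(z_k)$. On the torus through $z_k$ we have $Y_{e_k}=Y_a-X$. This last field is Lipschitz on $W$ near $z$, and it tends to $0$ at $z_k$. Note also that an arc in $U_j$ starting in $W$ stays in $W$ as long as it stays in the star of $\sigma$. By Gronwall's lemma, for fixed $t$, the length of the arc $\psi_{se_k}(z_k)$, $0\leqslant s\leqslant t$, tends to $0$.

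Since $A(z,W)$ is spanned by lattice vectors, there are arbitrarily large $t$ and arbitrarily small $e\in A(z,W)$ with $ta+e\in\Lambda_j$. For $k$ large, the point $w_k=\psi_{te_k+e}(z_k)$ is joined to $z_k$ by an arc of length at most $1$, and
$$\f_t(w_k)=\psi_{ta+e}(z_k)=z_k.$$
This arc and the orbit segment of $w_k$ form a loop of class $ta+e$ in the torus. So the segment has homology $t\iota_j(a)+O(1)$ and action $t\big(I_a(z_k)-H(z_k)\big)+O(1)$. Letting $k$ and then $t$ go to infinity, we get an invariant measure with rotation vector $\iota_j(a)$ and mean action $\ell-H(z)$.

Together with (\ref{mane}), this gives
$$\forall c\in B_r,\qquad\alpha(c)=\sup\{c\cdot\om-s:\ (\om,s)\in\D\}.$$
So $\alpha$ is definable on every ball. The same holds for $\beta$, since for bounded $\om$ the maximum of $c\cdot\om-\alpha(c)$ is attained on a bounded set.
\end{proof}

The third point holds for all ergodic measures. The following form of it will be needed later. It implies in particular the vanishing of entropy proved in \cite{CJ} and \cite{LLZ}.

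\begin{pr}\label{erg}
Every ergodic invariant probability measure $\mu$ is carried by an analytic invariant torus $\RR$ on which the flow is analytically conjugate to a minimal linear flow. Moreover, there are polynomials $g_1,\dots,g_n$ in $F$ whose orders of vanishing are constant along $\RR$, and whose leading forms at each point of $\RR$ have generically independent differentials.
\end{pr}
\begin{proof}
For integers $D$ and $d$, consider the space of polynomials $P$ of degree at most $D$ such that $P\circ F$ vanishes to order at least $d$ at $z$. It is an invariant Borel function of $z$, hence it is almost everywhere constant. Choose $z_0$ in the support of $\mu$ at which all these functions take their almost sure values, and apply lemma \ref{zig} at $z_0$. The orders $d_i$ of the $g_i$ at $z_0$ are then their orders almost everywhere.

Let $S_1$ be the set of $z\in\{H=H(z_0)\}$ at which the orders are the $d_i$ and the leading forms $g_i^0(z,\cdot)$ are independent. It is subanalytic and invariant. It contains almost every point near $z_0$, so it has full measure.

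Let $S\subset S_1$ be an invariant subanalytic set of full measure and of least dimension. Its invariant subanalytic subsets of smaller dimension are negligible. So by (T2) we may assume that $S$ is an analytic submanifold.

Let $z\in S$ and $v\in T_zS$. Since $g_i$ vanishes to order $d_i$ all along $S$, the polynomial $g_i^0(z,\cdot)$ is invariant under translation by $v$. In other words, the linear function $w\mapsto\Omega(w,v)$ commutes with all the $g_i^0(z,\cdot)$. It is therefore locally constant on the regular part of each level of $g^0(z,\cdot)$. Such a regular part is an algebraic manifold, with finitely many components.

Pick $z_1\in S$ in the support of $\mu$. Choose a basis of the complexified tangent space to $T^*M$ at $z_1$ made of regular points of $g^0(z_1,\cdot)$, and let $\mathcal Y\subset\C^n$ be the finite set of their values. For $z\in S$, the set
$$\Xi_z=\big\{\Omega(w,\cdot)_{|T_zS}:\ w\text{ is a regular point of }g^0(z,\cdot),\ g^0(z,w)\in\mathcal Y\big\}$$
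is finite. The formula $q_z(v)=\sum_{\xi\in\Xi_z}|\xi(v)|^2$ defines an invariant subanalytic field of quadratic forms on $S$. It is positive definite at $z_1$, and also near $z_1$ by the implicit function theorem. By ergodicity and (T2), $q$ is an analytic Riemannian metric on an invariant open subset of $S$ of full measure.

So $\mu$ lives on a connected analytic Riemannian manifold on which the flow is isometric. The isometry group is a Lie group acting properly and analytically. Since there are recurrent points, the closure of the flow in this group is a compact torus. By ergodicity, $\mu$ is carried by one of its orbits.
\end{proof}

\begin{proof}[Proof of the second point of theorem \ref{tame}]
Let $c\neq c'$ belong to $\partial\beta(\om)$, and let $\mu$ be a minimizing measure with rotation vector $\om$. Almost every ergodic component of $\mu$ is both $c$-minimizing and $c'$-minimizing. Let $\RR$ be the torus carrying such a component.

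The Mather set of class $c$ lies in the graph of a continuous closed form of class $c$, given by a critical subsolution (\cite{Fa}, \cite{Be2}). The same holds for $c'$. So for any loop $\gamma$ in $\RR$,
$$c\cdot[\gamma]=\int_\gamma\lambda=c'\cdot[\gamma].$$
The rotation vector of the component is a linear combination of the classes of such loops. Hence $\om$ belongs to the span of the integral classes annihilated by $c-c'$, and $\om$ is resonant. The set of non-differentiability points in $B_r$ is definable, so lemma \ref{baire} applies.
\end{proof}

\section{Minimal loops}

This section is devoted to the proof of theorem \ref{poin}, so we assume $b_1(M)\geqslant n$. An integral class $h\neq0$ contains a loop of length $O(|h|)$. Comparing with it, we find $E$ such that all minimal $(T,h)$-loops with $0\neq h/T\in B_r$ have energy less than $E$. We use the sets $U_j$ associated with this energy.

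Consider the subspaces $\iota_j(\Lambda_j^\R)$ and $\iota_j(A(z,U_j))$ of $H_1(M,\R)$. They are rational, and finite in number by lemma \ref{finite}. Let $\W_r$ be a nonempty finite union of rational hyperplanes containing all those which are proper.

\begin{lm}\label{full}
Let $\gamma$ be a closed orbit with $[\gamma]\notin\W_r$, and let $z\in\gamma\cap\overline{U_j}$. Then $\iota_j$ is an isomorphism and $A(z,U_j)=\Lambda_j^\R$.
\end{lm}
\begin{proof}
By corollary \ref{closed}, $[\gamma]$ is in the image of $\iota_j$. So $\iota_j$ is onto, and it is bijective because $b_1(M)\geqslant n$. The map $\kappa$ is then constant, which shows that $\kappa\in A(z,U_j)$. Hence $\iota_j(A(z,U_j))$ contains $[\gamma]$, and it cannot be a proper subspace.
\end{proof}

Fix $h/T\in B_r\setminus\W_r$. For $k\geqslant1$, let $K_k\subset T^*M$ be the union of the minimal $(kT,kh)$-loops and let $m_k$ be their action. The set $K_k$ is compact and invariant.

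\begin{lm}\label{limit}
Let $z\in K_k\cap\overline{U_j}$, and let $z_l\in U_j$ tend to $z$. The maps $a\mapsto\psi_a(z_l)$ converge in the $C^1$ topology to a finite covering of a $C^1$ torus $\TT\subset K_k$. Moreover $\nu(z_l)$ converges to $\nu_\infty=\iota_j^{-1}(h/T)$, and the flow on $\TT$ is induced by the translations by $t\nu_\infty$.
\end{lm}
\begin{proof}
Set $C=K_k\cap\overline{U_j}$. By lemma \ref{full} and compactness, there is a neighborhood $V$ of $C$ such that all the $Y_a$ are Lipschitz on $U_j\cap V$. They extend continuously to $\overline{U_j}\cap V$.

By Gronwall's lemma, there is $\delta>0$ with the following property. For any $z\in C$ and any sequence $z_l\to z$ in $U_j$, the maps $a\mapsto\psi_a(z_l)$ converge in the $C^1$ topology on $\{|a|\leqslant\delta\}$, and the limit $\psi_a(z)$ does not depend on the sequence. Applying this also to the sequence $\f_{kT}(z_l)$, we get $\f_{kT}(\psi_a(z))=\psi_a(z)$.

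Closed orbits are critical points of the action. So the action is constant along this $C^1$ family of orbits of period $kT$, and so is the homology class. Hence $\psi_a(z)\in C$. We may therefore iterate. We obtain an action of $\Lambda_j^\R/\Lambda_j$ on $C$, whose orbit maps are $C^1$ limits of the maps $a\mapsto\psi_a(z_l)$.

The orbit map of $z$, followed by $\pi$, induces the injective map $\iota_j$ in homology. So the isotropy group of $z$ contains no circle, and it is finite. If $Y_a$ vanished at a point of the orbit, this point would be fixed by all the $\psi_{ta}$, since $Y_a$ is Lipschitz. Thus the orbit map is an immersion, and its image is a $C^1$ torus $\TT$.

Since $a\mapsto Y_a(z)$ is injective, the identity $X(z_l)=Y_{\nu(z_l)}(z_l)$ shows that $\nu(z_l)$ has a limit $\nu_\infty$. Then $\f_t=\psi_{t\nu_\infty}$ on $\TT$. The orbit of $z$ has rotation vector $h/T$, so $\iota_j(\nu_\infty)=h/T$.
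\end{proof}

\begin{proof}[Proof of theorem \ref{poin}]
Choose $d\geqslant1$ such that $dh\in\iota_j(\Lambda_j)$ for every $j$ for which $\iota_j$ is an isomorphism. By lemma \ref{limit}, every orbit in every $K_k$ has period $dT$. In particular a minimal $(kdT,kdh)$-loop is the $k$-th iterate of a loop of period $dT$ and class $dh$. It follows that $m_{kd}=km_d$ for all $k$.

Suppose that two minimal $(dT,dh)$-loops pass through the same point of $M$. Their concatenation has action $2m_d=m_{2d}$. So it is minimal, hence smooth, and the two loops coincide. Thus $\pi$ is injective on $K_d$. This set contains an $n$-dimensional torus $\TT$. By invariance of domain, $\pi:\TT\to M$ is a homeomorphism and $K_d=\TT$.

The iterates of the orbits in $\TT$ are minimal, so these orbits have no conjugate points. The implicit function theorem, applied to the equation $\pi\circ\f_{dT}(x,p)=x$, shows that $\TT$ is an analytic graph. It is Lagrangian, as a $C^1$ limit of Lagrangian tori. Since $B_r\setminus\W_r$ does contain vectors of the form $h/T$, this proves that $M$ is diffeomorphic to $\T^n$.

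Finally, $h$ is an integral class of $\TT$, and the flow on $\TT$ is linear with rotation vector $h/T$. So its orbits have period $T$ and class $h$. This gives $m_1\leqslant m_d/d\leqslant m_1$, and $K_1=K_d$.
\end{proof}

\begin{co}\label{dense}
The rotation vectors of those Liouville tori of $\bigcup_jU_j$ which are analytic graphs are dense in $B_r$.
\end{co}
\begin{proof}
We identify $M$ with $\R^n/\Z^n$. In lemma \ref{limit}, the torus through $z_l$ has a rotation vector close to $h/T$. For large $l$, the projection $\pi$ makes it a finite covering of $M$. Its preimage in $T^*\R^n$ therefore contains the graph of a closed form $\eta$, which is periodic under a subgroup of finite index of $\Z^n$.

For $k\in\Z^n$, the form $\eta(\cdot+k)-\eta$ is the differential of a periodic function, so it vanishes somewhere. Since the torus is embedded, it vanishes everywhere. So the torus is a graph. We conclude because the vectors $h/T\notin\W_r$ are dense.
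\end{proof}

\section{Invariant graphs on the torus}

Here $M=\T^n$, and we keep the notation of the previous section. Let $\OO$ be the union of the Liouville tori of $\bigcup_jU_j$ which are analytic graphs. It is an open definable set, and the rotation vector $\rho:\OO\to\R^n$ is a definable map.

For $\om\in B_r$, let $\LL(\om)$ be the set of Hausdorff limits of tori of $\OO$ whose rotation vectors tend to $\om$. Invariant Lagrangian graphs of bounded energy are equi-Lipschitz (\cite{Fa}). So by corollary \ref{dense}, $\LL(\om)$ is not empty. Each of its elements is the graph of $c+\d u$, where $c\in\partial\beta(\om)$ and $u$ is a $C^{1,1}$ solution of $H(x,c+\d_xu)=\alpha(c)$. This proves the first point of theorem \ref{torus}. Recall that such a graph contains the Mather set of class $c$, and that all the invariant measures it carries are $c$-minimizing.

The plane field $\ker\d F$ is defined on the regular set of $F$. Let $\Sigma$ be the set of points of $\{H\leqslant E\}$ near which it has no analytic extension. This set is subanalytic, by (T2) applied to the extension of the plane field by continuity. Hence
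$$\mathcal N=\{\om\in B_r:\ \text{some }\Gamma\in\LL(\om)\text{ meets }\Sigma\}$$
is definable. Indeed, $\om\in\mathcal N$ means that $(z,\om)$ is in the closure of the graph of $\rho$ for some $z\in\Sigma$.

\begin{lm}\label{reg}
If some $\Gamma\in\LL(\om)$ does not meet $\Sigma$, then $\om$ is regular. Near a regular vector, $\beta$ is analytic with positive definite Hessian.
\end{lm}
\begin{proof}
Near $\Gamma$ the plane field defines an analytic Lagrangian foliation, on whose leaves $H$ is constant. The set $\Gamma$ is a limit of leaves which are equi-Lipschitz graphs. So it is a leaf, and an analytic graph.

Consider the holonomy maps along generators of $\pi_1(\Gamma)$, on a small ball of a fiber of $T^*M$. They are analytic, and they are the identity on the nonempty open set where this ball meets $\OO$. So they are the identity. The nearby leaves are thus graphs of closed forms $P(\cdot,q)$, with $\partial_qP$ invertible.

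For $v\neq0$, the closed form $\partial_qP\cdot v$ has no zero, so it is not exact. Hence the cohomology class $c$ can be used as a parameter instead of $q$. Writing $P=c+\partial_xu$, we see that $\om$ is regular.

For the last assertion, differentiate $H(x,P)=\alpha(c)$ twice in $c$, and integrate against an invariant measure $\mu$ on the graph. The second derivative of $P$ is exact and contributes nothing. We get
$$\alpha''(c)(v,v)=\int H_{pp}(\partial_cP\cdot v,\partial_cP\cdot v)\d\mu>0\qquad\text{for }v\neq0.\qedhere$$
\end{proof}

The next proposition is an analog for tori of Ito's theorem (\cite{It}). It needs no Diophantine condition.

\begin{pr}\label{ito}
Let $\om\in B_r$ be non-resonant, and assume that it is not interior to a segment on which $\beta$ is affine. Then $\om\notin\mathcal N$.
\end{pr}
\begin{proof}
Let $\Gamma\in\LL(\om)$. The point $(\om,\beta(\om))$ is extremal in the epigraph of $\beta$. So there is an ergodic minimizing measure with rotation vector $\om$ (\cite{Ma}), and it is carried by $\Gamma$. Let $\RR\subset\Gamma$ and $g_1,\dots,g_n$ be given by proposition \ref{erg}. Since $\om$ is not resonant, $\RR$ has dimension $n$, and $\RR=\Gamma$.

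Thus $\Gamma$ is both a Lipschitz graph and an analytic submanifold, so it is an analytic graph. We can choose analytic symplectic coordinates $(\theta,p)\in\T^n\times\R^n$ in which
$$\Gamma=\{p=0\},\qquad H=\mathrm{const}+\om\cdot p+O(|p|^2).$$
The leading forms $g_i^0(\theta,p)$ are homogeneous polynomials in $p$. The relation $\{H,g_i\}=0$ gives $\om\cdot\partial_\theta g_i^0=0$, so they do not depend on $\theta$.

Let $q_0\in\C^n$ be a regular point of $g^0$, and set $g_i^\e(\theta,p)=\e^{-d_i}g_i(\theta,\e p)$. For $(\e,q)$ near $(0,q_0)$, the equation $g^\e(\theta,P)=g^0(q)$ has a solution $P=q+O(\e)$, holomorphic for $\theta$ in a fixed complex neighborhood of $\T^n$. The form $P\cdot\d\theta$ is closed, and $F(\theta,\e P)$ does not depend on $\theta$, because all these functions commute with the $g_i$.

Take the mean value of $P$ as a new parameter, still called $q$. Then
$$\e P=\e q+\sum_{k\geqslant2}\e^k\,\partial_\theta u_k(\theta,q),$$
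where $u_k$ has zero mean, and $|u_k|\leqslant C^k$ for $\theta$ near $\T^n$ and $q$ in a ball around $q_0$.

We claim that $u_k$ is a homogeneous polynomial of degree $k$ in $q$. Assume this up to order $k-1$. The coefficient of $\e^k$ in $H(\theta,\e P)$ is
$$\om\cdot\partial_\theta u_k+Q_k(\theta,q),$$
where $Q_k$ is built from $q$ and $u_2,\dots,u_{k-1}$, and is a homogeneous polynomial of degree $k$ in $q$. This coefficient does not depend on $\theta$, and $\om$ is not resonant. So each Fourier coefficient of $u_k$ is a constant multiple of the corresponding coefficient of $Q_k$. This proves the claim. It also shows by induction that $u_k$ is real for real arguments.

By Bernstein's inequality, $u(\theta,c)=\sum_ku_k(\theta,c)$ converges for small $c$. The graphs of $c+\partial_\theta u$ form an analytic foliation near $\Gamma$. The map $F$ is constant on the graph of parameter $c$ for $c=\e q$ in a nonempty open subset of $\C^n$, hence for all small $c$. So this foliation extends $\ker\d F$, and $\Gamma$ does not meet $\Sigma$.
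\end{proof}

\begin{proof}[End of the proof of theorem \ref{torus}]
By lemma \ref{reg}, all vectors of $B_r\setminus\mathcal N$ are regular. Let $\om\in B_r$ be the rotation vector of a torus $\Gamma_0\subset\OO$. By the same lemma, $\beta$ is differentiable at $\om$. So every $\Gamma\in\LL(\om)$ has the same class as $\Gamma_0$. It contains the Mather set of this class, which is $\Gamma_0$, and therefore $\Gamma=\Gamma_0$. Thus $\om\notin\mathcal N$. By corollary \ref{dense}, the definable set $\mathcal N$ has empty interior, so its dimension is less than $n$. This is the second point.

Let $\Phi\subset B_r$ be the definable set of vectors which are interior to a segment on which $\beta$ is affine. By proposition \ref{ito}, all vectors of $\mathcal N\setminus\Phi$ are resonant. By lemma \ref{baire}, they lie in finitely many rational hyperplanes, which we add to $\W_r$.

Finally let $n\leqslant3$. By lemma \ref{baire}, it is enough to show that every $\om\in\Phi$ is resonant. Suppose not, and take $c\in\partial\beta(\om)$. The face $\partial\alpha(c)$ is not a point, so the Mather set of class $c$ cannot contain a whole graph on which the flow is linear. The ergodic $c$-minimizing measures are carried by tori $\RR_i$. By Mather's graph theorem, their projections to $M$ are pairwise disjoint. Let $E_i$ be the image of $H_1(\RR_i,\R)$ in $\R^n$. Each $E_i$ is a proper rational subspace, and together they span $\R^n$ because $\om$ is not resonant.

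No two of the $E_i$ span $\R^n$, for otherwise suitable subtori would project to cycles with nonzero intersection number. The only remaining case is $n=3$, with all the $E_i$ of dimension at most one. Then $\partial\alpha(c)$ contains three linearly independent vectors. Choose $r'$ such that $B_{r'}$ contains this face. The face then contains a vector $h/T\notin\W_{r'}$. The periodic graph given by theorem \ref{poin} lies in the Mather set of class $c$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of corollary \ref{hopf}]
Let $\LL$ be the set of all Hausdorff limits of regular Liouville tori which are analytic graphs. Its elements are Lipschitz invariant Lagrangian graphs, and they are subanalytic by (T4). Every class $c$ equals $\nabla\beta(\om)$ for some $\om$, so it is the class of an element of $\LL$.

This element is unique. Indeed, let the graphs of $\eta$ and $\eta'$ belong to $\LL$, with $\eta'-\eta=\d w$. The set $\{\d w=0\}$ is compact and subanalytic, so $w$ has finitely many critical values. Outside this set, strict convexity gives
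$$\d w\big(H_p(x,\eta)\big)<H(x,\eta')-H(x,\eta)=0.$$
If $w$ is not constant, the vector field $H_p(x,\eta)$ crosses a nonempty regular level of $w$ transversally, and always downwards. So do the vector fields of the approximating Liouville tori. This is impossible, since all their orbits are recurrent.

Denote by $P(\cdot,c)$ the unique form of class $c$ whose graph is in $\LL$. By uniqueness and compactness, $P$ is continuous. If the graphs of classes $c$ and $c'$ meet, they carry a common invariant measure. If $\om$ is its rotation vector, then $c,c'\in\partial\beta(\om)$, and so $c=c'$.

For each $x$, the map $c\mapsto P(x,c)$ is therefore continuous and injective. It is proper because $H(x,P(x,c))=\alpha(c)$. So it is a homeomorphism onto $T^*_x\T^n$, and $H$ is $C^0$-integrable.

In particular all orbits are minimizing and have no conjugate points. For a Riemannian metric, $\beta$ is half the square of the stable norm, and flatness follows from the theorem of Burago and Ivanov (\cite{BI}).
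\end{proof}

\end{document}
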